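\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Frobenius numbers of regular pairs]{Frobenius numbers of regular pairs
with coprime triples of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pizzato, Sano, and Tasin conjectured that the amplitude of a regular pair bounds
the Frobenius number of its weights. We prove this conjecture, and its extension
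to $h$-regular pairs due to Passantino, in arbitrary codimension when every common
divisor of three weights divides all the degrees. No degree is assumed to lie in
the semigroup generated by the weights. We also bound the number of gaps for a
second class of pairs. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{PST} Pizzato, Sano, and Tasin related the Ambro--Kawamata effective
non-vanishing conjecture for weighted complete intersections to the Frobenius coin
problem. Their approach keeps only the divisibility relations between the degrees
and the weights. It leads to a conjectural bound for Frobenius numbers that makes
sense whether or not a complete intersection with the given degrees exists.

A \emph{pair} $(d;a)=(d_1,\ldots,d_c;a_0,\ldots,a_n)$ consists of two lists of
positive integers, called \emph{degrees} and \emph{weights}. Its
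\emph{codimension} is $c$, and its \emph{amplitude} is
$$
\delta=\delta(d;a)=\sum_{j=1}^c d_j-\sum_{i=0}^n a_i.
$$
For a positive integer $q$ put
$$
e(q)=|\{j : q\mid d_j\}|-|\{i : q\mid a_i\}|.
$$

\begin{definition}
Let $h$ be a positive integer. A pair is \emph{$h$-regular} if $e(q)\ge 0$ for
every $q$ that does not divide $h$. It is \emph{regular} if it is $1$-regular.
\end{definition}

This is equivalent to the definition in~\cite{PST}, see~\cite[Lemma~2.3]{Yu}.
Denote by $\langle a\rangle$ the semigroup of non-negative integral combinations of
the weights. If the pair is $h$-regular and $c\le n$, then $\gcd(a_0,\ldots,a_n)$
divides $h$. Hence there is a largest multiple $F^h(a)$ of $h$ outside
$\langle a\rangle$. The number $F(a)=F^1(a)$ is the \emph{Frobenius number} of
the weights.

\begin{conjecture}[{\cite[Conjecture~4.8]{PST} for $h=1$,
\cite[Conjecture~3.6]{Pa} in general}]
\label{conjecture:PST}
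Let $(d;a)$ be an $h$-regular pair such that $c\le n$ and no weight divides~$h$.
Then $F^h(a)\le\delta(d;a)$.
\end{conjecture}

Effective non-vanishing for quasi-smooth weighted complete intersections is now
known. After the Fano, Calabi--Yau, and hypersurface cases in~\cite{PST}, it was
proved in codimension two by Jiang and Yu~\cite{JY}, in codimension three by
Passantino~\cite{Pa}, in the smooth case by Przyjalkowski~\cite{Prz}, and in general
by Yu~\cite{Yu}. The numerical conjecture is stronger, and is left open
in~\cite{Yu}. The following cases of it are established.

\begin{theorem}[{\cite[Theorem~1.4]{Pa}, \cite[Theorem~1.3]{Yu}}]
\label{theorem:known}
Conjecture~\ref{conjecture:PST} holds if $c\le 3$. It also holds if all the degrees
belong to $\langle a\rangle$.
\end{theorem}

Our main theorem restricts neither the codimension nor the number of degrees
outside $\langle a\rangle$.

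\begin{theorem}
\label{theorem:main}
Let $(d;a)$ be an $h$-regular pair such that $c\le n$ and no weight divides~$h$.
Suppose that
\begin{equation}\label{eq:star}
\text{every common divisor of three weights divides all the degrees.}\tag{$*$}
\end{equation}
Then $F^h(a)\le\delta(d;a)$.
\end{theorem}

Here and below weights with different indices count as different weights.
Every regular pair with $c\le 3$ satisfies~\eqref{eq:star}. Thus for $h=1$
Theorem~\ref{theorem:main} contains the first assertion of
Theorem~\ref{theorem:known}, which our proof does not use. It also gives a condition
that involves only the weights.

\begin{corollary}
\label{corollary:main}
Conjecture~\ref{conjecture:PST} holds in every codimension if no three weights have
a common divisor greater than~$1$.
\end{corollary}

For a well formed weighted projective space $\mathbb{P}(a_0,\ldots,a_n)$ this
condition means that the singular locus has dimension at most one. A different
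argument applies to some pairs that do not satisfy~\eqref{eq:star}.

\begin{theorem}
\label{theorem:gaps}
Let $(d;a)$ be a regular pair with $c=n\ge 2$. Suppose that the ring
$\mathbb{C}[x_0,\ldots,x_n]$, where $\deg x_i=a_i$, contains a regular sequence of
homogeneous polynomials of degrees $d_3,\ldots,d_n$. Then at most $(\delta+1)/2$
positive integers lie outside $\langle a\rangle$. In particular, $F(a)\le\delta$.
\end{theorem}

These results fall short of Conjecture~\ref{conjecture:PST} in full generality,
which we are not able to prove or disprove.

In~\S\ref{section:Frobenius} we recall some standard bounds for Frobenius numbers
and an operation on pairs. In~\S\ref{section:graphs} we bound Frobenius numbers in
terms of the graph of common divisors of the weights.
Theorem~\ref{theorem:main} is deduced from these bounds in~\S\ref{section:proof},
where we also give examples. Theorem~\ref{theorem:gaps} is proved
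in~\S\ref{section:gaps}.

\section{Frobenius numbers and regular pairs}
\label{section:Frobenius}

Put
$$
f(u,v)=uv-u-v=(u-1)(v-1)-1.
$$
This function is non-decreasing in each variable for $u,v\ge 1$, and is
non-negative for $u,v\ge 2$. By Sylvester's theorem, if $u$ and $v$ are coprime
positive integers, then every integer greater than $f(u,v)$ belongs to
$\langle u,v\rangle$.

Let $S$ be a semigroup generated by positive integers with greatest common
divisor~$1$, and let $F$ be its Frobenius number.

\begin{definition}
A positive integer $u$ is \emph{available at cost} $\kappa$ if
$\kappa+u\Z_{\ge 0}\subset S$.
\end{definition}

A positive element of $S$ is available at cost $0$. By Sylvester's theorem, for
positive $x,y\in S$ the number $\gcd(x,y)$ is available at cost
\begin{equation}\label{eq:cost}
\lcm(x,y)-x-y+\gcd(x,y).
\end{equation}
The next lemma is well known. Its second part is Brauer's bound~\cite{Br}; for
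bounds like the first one see~\cite[\S4.3]{Pa}.

\begin{lemma}
\label{lemma:Brauer}
\begin{itemize}
\item[(i)] If coprime integers $u$ and $v$ are available at costs $\kappa$ and
$\kappa'$, then $F\le\kappa+\kappa'+f(u,v)$.
\item[(ii)] If $x,y,z\in S$ are positive and $\gcd(x,y,z)=1$, then
$$
F\le\lcm(x,y)+\gcd(x,y)\,z-x-y-z.
$$
\end{itemize}
\end{lemma}

\begin{proof}
An integer greater than $\kappa+\kappa'+f(u,v)$ can be written as
$(\kappa+iu)+(\kappa'+jv)$ with $i,j\ge 0$. This gives~(i). To get~(ii), take
$u=\gcd(x,y)$ and $v=z$.
\end{proof}

We will use the following operation from~\cite[\S4]{PST}; see also
\cite[Lemma~4.2]{Yu}. Given a prime $p$, let $(d';a')$ be the pair obtained from
$(d;a)$ by dividing by $p$ all the entries that are divisible by $p$. Put
$$
B_p=\sum_{p\nmid d_j}d_j-\sum_{p\nmid a_i}a_i.
$$
Then $p\langle a'\rangle\subset\langle a\rangle$, and the amplitude $\delta'$ of
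the new pair satisfies
\begin{equation}\label{eq:division}
\delta=p\delta'-(p-1)B_p.
\end{equation}

\begin{lemma}
\label{lemma:division}
\begin{itemize}
\item[(i)] If $(d;a)$ is regular, then so is $(d';a')$.
\item[(ii)] Suppose that $(d;a)$ is $h$-regular, no weight divides $h$, and
$p\mid h$. Then $(d';a')$ is $h/p$-regular, and none of its weights divides $h/p$.
\item[(iii)] If $(d;a)$ satisfies~\eqref{eq:star}, then so does $(d';a')$.
\end{itemize}
\end{lemma}

\begin{proof}
For the new pair one has $e'(q)=e(q)$ if $p\nmid q$, and $e'(q)=e(pq)$ if
$p\mid q$. Moreover, $a_i$ divides $pa_i'$. This gives~(i) and~(ii).

Let $g$ be the greatest common divisor of three weights. If $p\mid g$, then the
operation divides $g$ and all the degrees by $p$. If $p\nmid g$, then $g$ does not
change and still divides all the degrees. This gives~(iii).
\end{proof}

\section{Graphs of common divisors}
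\label{section:graphs}

Throughout this section $A$ is a finite list of integers greater than~$1$ with
greatest common divisor~$1$, no three of which have a common divisor greater
than~$1$. We put $S=\langle A\rangle$ and $F=F(A)$.

Following Przyjalkowski and Shramov~\cite[\S3]{PSh}, we regard the entries of $A$
as vertices of a graph, and join two of them if they are not coprime. The
\emph{label} of an edge is the greatest common divisor of its ends. Labels of
different edges are coprime, and the label of an edge is coprime to every vertex
that is not an end of this edge. We put $\kappa(u)=0$ if $u$ is a vertex, and
define $\kappa(u)$ by~\eqref{eq:cost} if $u$ is the label of the edge with ends $x$
and $y$. In both cases $u$ is available at cost~$\kappa(u)$.

\begin{definition}
Let $W$ be a non-empty set of vertices, considered as an induced subgraph.
We call $W$ \emph{reduced} if no vertex of $W$ divides another vertex of~$W$.
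The \emph{budget} of $W$ is
$$
\beta(W)=\lcm W-\sum_{w\in W}w+\sum g,
$$
where $g$ runs over the labels of the edges of~$W$.
\end{definition}

Thus the budget of a single vertex is $0$, and the budget of an edge with label $g$
is~$\kappa(g)$. We need the following result.

\begin{proposition}[{\cite[\S3]{PSh}}]
\label{proposition:lcm}
If $W$ is reduced, then $\lcm W\ge\sum_{w\in W}w$, unless $W=\{6,10,15\}$.
\end{proposition}

Since $\beta(\{6,10,15\})=9$, every reduced set has non-negative budget. Our first
aim is to show that, apart from three small graphs, the budget is at least~$F$.

\begin{proposition}
\label{proposition:budget}
Let $W$ be reduced. Suppose that $W$ is not a single vertex, an edge, or a
triangle. Then $F\le\beta(W)$.
\end{proposition}

\begin{proof}
Suppose that $W$ is a disjoint union of non-empty sets $W_1$ and $W_2$ with no edges
between them. For $x\in W_1$ and $y\in W_2$ we have
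$$
\beta(W)=\beta(W_1)+\beta(W_2)+f(\lcm W_1,\lcm W_2)\ge f(x,y)\ge F.
$$

Now let $W$ be connected. If it is not complete, choose vertices $x$, $w$, $y$ such
that $w$ is joined to $x$ and $y$, while $x$ and $y$ are not joined. If it is
complete, then it has at least four vertices, and we choose any three of them. Put
$$
g_1=\gcd(x,w),\quad g_2=\gcd(w,y),\quad g_3=\gcd(x,y).
$$
These numbers are pairwise coprime, and $g_1g_2\ge 6$. Write
$$
x=g_1g_3x',\quad y=g_2g_3y',\quad w=g_1g_2w'.
$$
Then $x'$ and $y'$ are coprime. Both are greater than~$1$: in the first case
because $W$ is reduced, and in the second case because $x$ and $y$ are joined to a
fourth vertex. The number
$$
\ell_0=\lcm(x,w,y)=g_1g_2g_3x'y'w'
$$
divides $\ell=\lcm W$. Hence Lemma~\ref{lemma:Brauer}(ii) gives
$$
F+x+w+y\le\lcm(x,w)+g_1y=\frac{\ell_0}{y'}+\frac{\ell_0}{x'w'}\le\frac{5}{6}\,\ell.
$$
This suffices if $R=W\setminus\{x,w,y\}$ is empty. Otherwise, all vertices of $R$
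are coprime to $g_1g_2$, so that $\lcm R\le\ell/6$. Therefore
$$
\beta(W)+x+w+y\ge\ell-\lcm R+\beta(R)\ge\frac{5}{6}\,\ell. \qedhere
$$
\end{proof}

Triangles are true exceptions: one has $F(6,10,15)=29$. The next lemma measures
how much has to be added to the budget of a triangle.

\begin{lemma}
\label{lemma:triangle}
Let $\Delta$ be a triangle with budget $\beta$ and labels $p$, $q$, $r$, listed in
any order. Then
\begin{itemize}
\item[(i)] $\kappa(p)\le\beta+f(q,r)$;
\item[(ii)] $F\le\beta+pqr-p-q-r$;
\item[(iii)] if $u$ is a vertex outside $\Delta$, or the label of an edge disjoint
from $\Delta$, then
$$
F\le\kappa(u)+\beta+f(q,u)+f(r,u)-\max(0,p-u)\,(q-1)(r-1).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write the vertices as $x=qrx'$, $y=pry'$, and $z=pqz'$. Their least common multiple
is $\ell=pqrx'y'z'$, and
$$
\beta=\ell-x-y-z+p+q+r,\qquad \kappa(p)=pqry'z'-y-z+p.
$$
Assertion~(i) follows from the equality
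$$
\beta+f(q,r)-\kappa(p)=qr(x'-1)(py'z'-1).
$$
Assertion~(ii) follows from Lemma~\ref{lemma:Brauer}(ii), which gives
$$
F+x+y+z\le\lcm(y,z)+px=pqr(y'z'+x')\le\ell+pqr.
$$

Let us prove~(iii). The number $u$ is coprime to $pqr$. If $u\ge p$, then
Lemma~\ref{lemma:Brauer}(i) and assertion~(i) give
\begin{multline*}
F\le\kappa(u)+\kappa(q)+f(q,u)\le\kappa(u)+\beta+f(p,r)+f(q,u)\\
\le\kappa(u)+\beta+f(r,u)+f(q,u).
\end{multline*}

Suppose that $u<p$. Put $g=\gcd(u,x)$, so that $g$ divides $x'$. Consider two affine
functions of a variable $t$:
$$
b(t)=\frac{tx}{g}+gy-t-x-y,\qquad T(t)=\beta+f(q,t)+f(r,t).
$$
We have $F\le\kappa(u)+b(u)$. Indeed, if $g=1$, then $b(u)=f(u,x)$, and we apply
Lemma~\ref{lemma:Brauer}(i). If $g>1$, then $u$ is a vertex, and we apply
Lemma~\ref{lemma:Brauer}(ii) to $u$, $x$, and $y$.

Since $\ell-z=qz'(x'y-p)\ge q(x'y-p)$ and $y\ge pr$, we get
\begin{align*}
T(p)-b(p)&=\ell-z+pq+pr-\frac{px}{g}-gy\\
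&\ge (qx'-g)y+pr-\frac{pqrx'}{g}
\ge pr(g-1)\left(\frac{qx'}{g}-1\right)\ge 0.
\end{align*}
The slope of $T-b$ equals $q+r-1-x/g$, which is at most $-(q-1)(r-1)$. Hence
$$
T(u)-b(u)\ge (p-u)(q-1)(r-1),
$$
and~(iii) follows.
\end{proof}

It turns out that the budgets of two triangles always suffice. This rests on a
numerical inequality.

\begin{lemma}
\label{lemma:six}
Let $X<Y<Z$ and $X'<Y'<Z'$ be positive integers that become pairwise coprime after
adding $1$ to each of the six. Then at least one of the numbers
\begin{align*}
E&=YZ+X(X'Y'+X'+Y')-X'Y'Z',\\
E'&=Y'Z'+X'(XY+X+Y)-XYZ
\end{align*}
is not positive.
\end{lemma}

\begin{proof}
By symmetry we may assume that $j=X'-X\ge 1$. Suppose that $E>0$ and $E'>0$, and put
$\theta=YZ/(Y'Z')$. Dividing $E$ by $Y'Z'$ and $E'$ by $YZ$, we obtain
\begin{gather}
\theta>X'-\frac{X(X'+2)}{Z'}\ge j, \label{eq:A}\\
X<\frac{1}{\theta}+\left(X+1+\frac{X}{Y}\right)\frac{X'}{Z}. \label{eq:B}
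\end{gather}
Note that $Z^2>\theta Y'Z'$, and that $Z>\theta Y'$ if $Y<Z'$. We will also use two
simple facts about pairwise coprime integers greater than~$1$. Among five of them at
least four are odd, so the largest and the smallest differ by at least~$6$. The
largest of five is at least~$11$, and the largest of six is at least~$13$.

\emph{Case 1: $X\ge 2$ and $Y<Z'$.} Here $Z'\ge\max(X+6,10)$, and~\eqref{eq:B} gives
$$
X\theta<1+\frac{(X+2)X'}{X'+1}.
$$
If $j=1$, this means that $\theta<1+2/X\le 2$. On the other hand,
$X(X+3)\le (X-1)Z'$, so that $\theta>2$ by~\eqref{eq:A}. If $j\ge 2$, we get
$\theta<1+3/X\le 5/2$, and thus $j=2$. Then~\eqref{eq:A} gives
$\theta>2+2X/(X+6)\ge 5/2$. In both cases we have a contradiction.

\emph{Case 2: $X\ge 2$ and $Y>Z'$.} Here $Y\ge 10$ and $Z\ge\max(X'+6,12)$.
If $j\ge 4$, then $\theta>4$ and $Z>2X'$. Thus~\eqref{eq:B} gives
$X<3/4+11X/20$, which is false. Let $j\le 3$. If $X\ge 3$, then~\eqref{eq:B} gives
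$$
X<\frac{1}{j}+\frac{(X+2)(X+j)}{X+j+6},
\quad\text{that is,}\quad
\left(4-\frac{1}{j}\right)X<2j+1+\frac{6}{j}.
$$
This is impossible, since the left side of the last inequality is at least~$9$ and
the right side is at most~$9$. If $X=2$, then~\eqref{eq:B} gives
$2<1/j+4(2+j)/15$, which fails for $j=1,2,3$.

\emph{Case 3: $X=1$.} The other five numbers are even, and~\eqref{eq:B} reads
\begin{equation}\label{eq:C}
1<\frac{1}{\theta}+\left(2+\frac{1}{Y}\right)\frac{X'}{Z}.
\end{equation}
Suppose first that $X'\ge 4$. If $Y<Z'$, then~\eqref{eq:C} gives
$$
\theta<1+\frac{5X'}{2(X'+2)}\le X'-1,
$$
contrary to~\eqref{eq:A}. If $Y>Z'$, then $Y\ge 10$ and
$$
Z^2>(X'-1)(X'+2)(X'+4)\ge 9X'^2,
$$
so that $Z\ge 3X'+2$ by parity. The right side of~\eqref{eq:C} is then at most
$1/3+3/5$ for $X'=4$, and at most $1/5+7/10$ for $X'\ge 6$. This is a contradiction.

Finally, let $X'=2$. Then $Y$, $Z$, $Y'$, $Z'$ are even, at least~$4$, and different
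from~$8$. By~\eqref{eq:C} we have $1<1/\theta+9/(2Z)$. If $Z'=6$, then $Y'=4$,
$Y\ge 10$, and $Z\ge 12$. Hence $\theta\ge 5$, and the latter inequality fails. If
$Z'\ge 10$, then $\theta>8/5$ by~\eqref{eq:A}, and thus $Z<12$. It follows that
$YZ\le 60$ and $Y'Z'\ge 40$, which contradicts $\theta>8/5$.
\end{proof}

\begin{corollary}
\label{corollary:two-triangles}
If $\Delta$ and $\Delta'$ are disjoint triangles, then
$F\le\beta(\Delta)+\beta(\Delta')$.
\end{corollary}

\begin{proof}
Let $X<Y<Z$ and $X'<Y'<Z'$ be the labels of $\Delta$ and $\Delta'$ decreased by~$1$,
and put $u=X+1$. By Lemma~\ref{lemma:triangle}(i) we have
$\kappa(u)\le\beta(\Delta)+YZ$. Applying Lemma~\ref{lemma:triangle}(iii) to
$\Delta'$ with $p=Z'+1$, we get
$$
F\le\kappa(u)+\beta(\Delta')+X(X'+Y')-(Z'-X)X'Y'\le\beta(\Delta)+\beta(\Delta')+E.
$$
By symmetry the same bound holds with $E'$ in place of $E$. It remains to apply
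Lemma~\ref{lemma:six}.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

We start with the essential case of Theorem~\ref{theorem:main}. We distribute the
weights among the degrees, in the way this is done for two degrees
in~\cite[\S3]{PSh}, and then distribute some of the labels as well. This splits the
amplitude into non-negative summands.

\begin{proposition}
\label{proposition:coprime}
Let $(d;a)$ be a regular pair such that $c\le n$ and all weights are greater
than~$1$. Suppose that no three weights have a common divisor greater than~$1$.
Then $F(a)\le\delta$.
\end{proposition}

\begin{proof}
We use the notation of~\S\ref{section:graphs} with $A=(a_0,\ldots,a_n)$.

\emph{Step 1: distribution.} By regularity every weight divides at least one degree,
and every label divides at least two degrees. We assign to each weight a degree
divisible by it, so that $a_i$ and $a_k$ get degrees with different indices whenever
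$i\neq k$ and $a_i\mid a_k$. This is possible. Indeed, in this situation $a_k$ is the
only neighbour of $a_i$, the weight $a_k$ divides no third weight, and $a_i$ divides
at least two degrees. So we can make the choice for $a_i$ after the choice
for~$a_k$.

Let $W_j$ be the set of weights assigned to $d_j$. It is either empty or reduced. We
put $\beta_j=0$ in the first case, and $\beta_j=\beta(W_j)$ in the second. Call an
edge \emph{inner} if it is contained in some $W_i$. To each such edge we assign a
degree $d_j$ with $j\neq i$ that is divisible by its label. Let $E_j$ be the set of
labels of the inner edges assigned to $d_j$. Then
\begin{equation}\label{eq:degree}
d_j\ge\lcm W_j\cdot\prod_{g\in E_j}g,
\end{equation}
because the factors on the right are pairwise coprime and divide~$d_j$. Here
$\lcm\varnothing=1$.

\emph{Step 2: a lower bound for the amplitude.} For a non-empty list $G$ of integers
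greater than~$1$, let $\sigma(G)$ be their product minus their sum. Put
$\sigma(\varnothing)=0$. The function $\sigma$ is non-decreasing in each entry.
Appending an entry $v$ to a list with product $P$ increases $\sigma$ by $f(P,v)$,
which is at least $f(u,v)\ge 0$ for any entry $u$ of that list. In particular,
$\sigma\ge 0$.

Let $G_j$ consist of the elements of $E_j$ and, if $W_j\neq\varnothing$, of one
arbitrarily chosen vertex of $W_j$. The entries of $G_j$ are pairwise coprime. Denote
by $\lambda_j$ the sum of the labels of the edges contained in $W_j$.
By~\eqref{eq:degree} and the monotonicity of $\sigma$ we have
$$
d_j-\sum_{w\in W_j}w+\lambda_j-\sum_{g\in E_j}g\ge\beta_j+\sigma(G_j).
$$
When we sum over $j$, the label of each inner edge appears once with each sign.
Therefore
\begin{equation}\label{eq:main}
\delta\ge\sum_{j=1}^c\beta_j+\sum_{j=1}^c\sigma(G_j),
\end{equation}
and all the summands on the right are non-negative.

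By Proposition~\ref{proposition:budget} and
Corollary~\ref{corollary:two-triangles} we may now assume that every non-empty $W_j$
is a vertex, an edge, or a triangle, and that the number $\tau$ of triangles among
them is at most~$1$. These three types contribute $1$, $2$, and $4$ entries,
respectively, to the lists $G_1,\ldots,G_c$. Hence
\begin{equation}\label{eq:count}
\sum_{G_j\neq\varnothing}\bigl(|G_j|-1\bigr)\ge n+1+\tau-c\ge\tau+1.
\end{equation}

\emph{Step 3: the remaining configurations.} Call an entry of $G_j$ \emph{cheap}
unless it is a label of the triangle from Step~2. A cheap entry $u$ is either a
vertex, with $\kappa(u)=0$, or the label of an edge $W_i$, with $\kappa(u)=\beta_i$.
Different cheap labels correspond to different indices~$i$. If some $G_j$ contains
two cheap entries $u$ and $v$, then Lemma~\ref{lemma:Brauer}(i) and~\eqref{eq:main}
give
$$
F\le\kappa(u)+\kappa(v)+f(u,v)\le\delta.
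$$
By~\eqref{eq:count} this settles the case $\tau=0$.

It remains to consider the case when $\tau=1$ and every $G_j$ has at most one cheap
entry. Let $\beta$ be the budget of the triangle, and let $p$, $q$, $r$ be its
labels. If all three labels lie in the same list, then
$$
\delta\ge\beta+pqr-p-q-r\ge F
$$
by Lemma~\ref{lemma:triangle}(ii). Suppose that they do not. In each non-empty $G_j$
choose a \emph{leader}, taking the cheap entry if there is one. All other entries are
labels of the triangle, and by~\eqref{eq:count} there are at least two of them. So we
may assume that $q$ and $r$ are not leaders. Denote the leaders of their lists by $u$
and $v$, respectively. Whether or not these lists coincide, Step~2 shows that
\begin{equation}\label{eq:leaders}
\sum_{j=1}^c\sigma(G_j)\ge f(q,u)+f(r,v).
\end{equation}

Suppose that $u$ and $v$ are both cheap; we may assume that $u\le v$. The edges of
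the triangle are not assigned to the same degree as its vertices. Hence $u$ is a
vertex outside the triangle or the label of an edge disjoint from it. By
Lemma~\ref{lemma:triangle}(iii), together with~\eqref{eq:main}
and~\eqref{eq:leaders}, we get
$$
F\le\kappa(u)+\beta+f(q,u)+f(r,u)\le\delta.
$$

Otherwise one of the two leaders, say $u$, is the label $p$. Then $r$ lies in a
different list, so that $v$ is cheap. Lemmas~\ref{lemma:Brauer}(i)
and~\ref{lemma:triangle}(i) give
$$
F\le\kappa(v)+\kappa(r)+f(r,v)\le\kappa(v)+\beta+f(q,p)+f(r,v)\le\delta. \qedhere
$$
\end{proof}

The passage to the general case consists of two reductions. The first one is due to
Passantino~\cite[\S4.2]{Pa}. The second one uses the sign of $B_p$, as
in~\cite[\S4.2]{Yu}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
First let $h=1$. We use induction on $\sum a_i$. By
Proposition~\ref{proposition:coprime} we may assume that some prime $p$ divides three
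weights. Then it divides all the degrees. By regularity at least $s=n+1-c\ge 1$
weights are not divisible by $p$. Let $x$ be the smallest of them. Then $B_p\le -sx$,
and~\eqref{eq:division} gives
$$
\delta\ge p\delta'+(p-1)sx.
$$
By Lemma~\ref{lemma:division} the pair $(d';a')$ is regular and
satisfies~\eqref{eq:star}. If none of its weights equals~$1$, then
$F(a')\le\delta'$ by induction. Since $p$ is available in $\langle a\rangle$ at cost
$p(F(a')+1)$, we get
$$
F(a)\le p(F(a')+1)+f(p,x)=pF(a')+(p-1)x\le\delta.
$$
Otherwise $p$ is one of the weights $a_i$. Writing $\varphi$ for Euler's function, we
have
$$
\delta'=\sum_{q\ge 1}e'(q)\varphi(q)\ge e'(1)=-s.
$$
Hence $\delta\ge sf(p,x)\ge f(p,x)\ge F(a)$.

Now we use induction on $h$. Let $p$ be a prime divisor of $h$. If $B_p\le 0$, then
Lemma~\ref{lemma:division}, the induction hypothesis, and~\eqref{eq:division} give
$$
F^h(a)\le pF^{h/p}(a')\le p\delta'\le\delta.
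$$
If $e(q)\ge 0$ for all multiples $q$ of $p$, then $(d;a)$ is itself $h/p$-regular,
and $F^h(a)\le F^{h/p}(a)\le\delta$ by induction.

Thus we may assume that $B_p>0$ and $e(q)<0$ for some multiple $q$ of $p$. Since
$B_p>0$, some degree is not divisible by $p$. By~\eqref{eq:star} at most two weights
are divisible by $p$. Every weight divides some degree, because it does not
divide~$h$. Therefore $q$ divides exactly two weights $x$ and $y$ and exactly one
degree, and this degree is divisible by both $x$ and $y$. It follows that
$e(\gcd(x,y))<0$, so that $\gcd(x,y)$ divides $h$. By Sylvester's theorem we conclude
that
$$
F^h(a)\le\lcm(x,y)-x-y\le\sum_{p\mid d_j}d_j-x-y=\delta-B_p<\delta. \qedhere
$$
\end{proof}

\begin{example}
Take a $3$-regular graph on $2k$ vertices without loops. Attach to its $6k$
half-edges distinct primes from an interval $[N,\sqrt{2}N)$, where $N$ is large. For
a vertex with primes $p$, $q$, $r$ take the weights $pq$, $pr$, $qr$ and the degree
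$pqr$. For an edge with primes $p$ and $p'$ take the degree $pp'$. We obtain a
regular pair with $6k$ weights and $5k$ degrees, to which
Corollary~\ref{corollary:main} applies. Each of the $3k$ degrees $pp'$ differs from
all the weights and is smaller than the sum of any two of them. So these degrees lie
outside $\langle a\rangle$, and neither case of Theorem~\ref{theorem:known} applies.
\end{example}

\begin{example}
The bound of Theorem~\ref{theorem:main} is attained for the pairs $(uv;u,v)$ with
coprime $u,v>1$. The assumption $c\le n$ cannot be dropped: the regular pair
$(30,2,3,5;6,10,15)$ has $\delta=9$ and $F(a)=29$.
\end{example}

For regular pairs, the first reduction above removes any prime that divides all the
degrees. Hence a positive answer to the following question would settle the case
$h=1$, $c=4$ of Conjecture~\ref{conjecture:PST}.

\begin{question}
Does Proposition~\ref{proposition:coprime} remain true if one only assumes that no
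four weights have a common divisor greater than~$1$?
\end{question}

Our proof does not extend directly to this situation. Different labels need not be
coprime, and so inequality~\eqref{eq:degree} may fail.

\section{Counting gaps}
\label{section:gaps}

We conclude with the proof of Theorem~\ref{theorem:gaps}. As in~\cite{Prz}
and~\cite{Yu}, we use the fact that the formal Hilbert series of a regular pair has
no poles other than~$1$. Its exponents need not lie in $\langle a\rangle$, so we
compare it with the Hilbert series of the complete intersection of degrees
$d_3,\ldots,d_n$.

\begin{proof}[Proof of Theorem~\ref{theorem:gaps}]
Put $S=\langle a\rangle$ and $\alpha=\delta-d_1-d_2$. Let $\gamma$ be the number of
positive integers outside $S$. Write
$$
\frac{\prod_{j=3}^n(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}=\sum_{k}u_kt^k,
\qquad
\frac{\prod_{j=1}^n(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}=\sum_{k}v_kt^k,
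$$
where $u_k=v_k=0$ for $k<0$. The first series is the Hilbert series of a quotient of
$\mathbb{C}[x_0,\ldots,x_n]$. Thus $u_k\ge 0$ for all $k$, and $u_k=0$ for
$k\notin S$. The second series equals $Q(t)/(1-t)$, where
$$
Q(t)=\prod_{q>1}\Phi_q(t)^{e(q)}
$$
and $\Phi_q$ is the $q$-th cyclotomic polynomial. By regularity $Q$ is a palindromic
polynomial of degree $\delta+1$ with $Q(1)>0$. Hence $v_k+v_{\delta-k}=Q(1)$ for all
$k\in\Z$.

Consider the non-negative function $\chi(k)=u_k+u_{\alpha-k}$ on $\Z$. It satisfies
$$
\chi(k)-\chi(k-d_1)-\chi(k-d_2)+\chi(k-d_1-d_2)=v_k+v_{\delta-k}=Q(1).
$$
Summing $m^2$ translates of this identity, we find that for all $m\ge 1$
$$
\chi(k)+\chi\bigl(k+m(d_1+d_2)\bigr)=\chi(k+md_1)+\chi(k+md_2)+m^2Q(1)>0.
$$
Therefore $\chi$ has at most one zero in each residue class modulo $d_1+d_2$.

On the other hand, $\chi(k)=0$ whenever neither $k$ nor $\alpha-k$ belongs to $S$.
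For large $M$ the interval $[-M,\alpha+M]$ contains $\alpha+M+1-\gamma$ elements of
$S$, and it is preserved by the map $k\mapsto\alpha-k$. So the number of such $k$ is
at least
$$
(\alpha+2M+1)-2(\alpha+M+1-\gamma)=2\gamma-\alpha-1.
$$
We conclude that $2\gamma-\alpha-1\le d_1+d_2$, that is, $2\gamma\le\delta+1$.
Finally, for $0\le k\le F(a)$ at least one of the numbers $k$ and $F(a)-k$ lies
outside $S$. Thus $F(a)\le 2\gamma-1\le\delta$.
\end{proof}

Taking powers of distinct variables as a regular sequence, we obtain a purely
numerical criterion.

\begin{corollary}
Let $(d;a)$ be a regular pair with $c=n\ge 2$. Suppose that after a renumbering
$a_j$ divides $d_j$ for $3\le j\le n$. Then $F(a)\le\delta(d;a)$.
\end{corollary}

\end{document}
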